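\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Condition}[Lemma]{Condition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CBP}{\mathrm{CBP}}
\newcommand{\m}{{\scriptscriptstyle(m)}}
\newcommand{\Din}{D^{\scriptscriptstyle(\mathrm{in})}}

\title{\bfseries\large COLLAPSED BRANCHING PROCESSES:\\ A SHORT PROOF OF THE DEGREE LIMIT THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
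Merging the individuals of a continuous-time branching process (CTBP) in consecutive groups of $m$ produces a multigraph, called a collapsed branching process (CBP). Affine preferential attachment models arise in this way. Garavaglia and van der Hofstad obtained the limiting degree distribution of CBPs by a conditional second moment method. We derive their theorem from the exponential growth of the population and the strong law of large numbers for i.i.d.\ indicators. The proof needs no moment computations and no Lipschitz condition. It gives almost sure convergence in place of convergence in probability, so that discrete time requires no separate argument.
\end{abstract}

\section{Introduction and main results}

\subsection{The model}
This paper gives a short proof of the main theorem of Garavaglia and van der Hofstad \cite[Theorems 1.2 and 2.5]{GH}, which describes the degrees in a collapsed branching process. Following them, we speak of \emph{individuals} in the branching process and of \emph{vertices} in the multigraph.

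A \emph{birth process} is a non-decreasing, right-continuous process $(\xi_t)_{t\ge0}$ with values in $\{0,1,2,\ldots\}$. We set $\xi_t=0$ for $t<0$. The associated CTBP starts with one individual at time $0$, and each individual has its own independent copy of $\xi$, which gives its number of children as a function of its age. We number the individuals in order of birth, and write $\tau_i$ and $\xi^i$ for the birth time and the birth process of the $i$-th one. Thus $0=\tau_1\le\tau_2\le\cdots$, with $\tau_i=\infty$ if fewer than $i$ individuals are ever born. Section \ref{sec-order} contains the formal construction, including the treatment of simultaneous births. The population size is $Z(t)=\#\{i\colon\tau_i\le t\}$.

\begin{Definition}[CBP, \cite{GH}]
Let $m\in\N=\{1,2,\ldots\}$, and abbreviate $m(n-1)+j$ to $(n,j)$. Take the family tree of the individuals born by time $t$, with edges directed from child to parent. The multigraph $\CBP^\m_t$ is obtained by identifying, for each $n$, those of the individuals $(n,1),\ldots,(n,m)$ that are present into a single vertex $n$. All edges are kept.
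\end{Definition}

The number of vertices of $\CBP^\m_t$ and the in-degree of vertex $n$ are
\begin{equation}\label{eq-basic}
N^\m(t)=\#\{n\colon\tau_{(n,1)}\le t\}=\lceil Z(t)/m\rceil,
\qquad
\Din_n(t)=\sum_{j=1}^m\xi^{(n,j)}_{t-\tau_{(n,j)}}.
\end{equation}
For $k\ge0$, let $N^\m_k(t)$ count the vertices $n\le N^\m(t)$ with $\Din_n(t)=k$.

\subsection{Results}
Throughout, $(S_t)_{t\ge0}$ is the sum of $m$ independent copies of $\xi$, and $T_\alpha$ is an exponential random variable with rate $\alpha$, independent of $S$. By \emph{survival} we mean the event $\{Z(t)\to\infty\}$.

\begin{Theorem}[Strong law for the degrees]\label{thm-intro}
Let $\xi$ satisfy Condition \ref{cond} below, with Malthusian parameter $\alpha^*$. Then, almost surely on survival, for every $k\ge0$,
\[
\lim_{t\to\infty}\frac{N^\m_k(t)}{N^\m(t)}=p^\m_k:=\pr\big(S_{T_{\alpha^*}}=k\big).
\]
\end{Theorem}

Condition \ref{cond} collects standard assumptions under which $Z(t)$ grows exponentially. The complete statement, which also gives the growth of $N^\m(t)$ and $N^\m_k(t)$, is Theorem \ref{thm-main}. We compare it with the statement in \cite{GH} in Remark \ref{rem-compare}.

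\subsection{Attachment models}
If $\xi$ is a pure birth process started at $0$ that jumps from $k$ to $k+1$ at rate $\lambda_k$, then each newborn individual picks its parent with probability proportional to $\lambda_{\text{number of children}}$. As explained in \cite[Section 1.3]{GH}, the choice $\lambda_k=k+1+\delta/m$ turns the CBP into a preferential attachment model (PAM), and $\lambda_k=1$ gives the random recursive graph. We recover the known limits for these models (see \cite{GH}, and \cite{BRST} for the original PAM with $\delta=0$).

\begin{Corollary}[PAMs, random recursive graphs and aging]\label{cor-models}
Let $\delta>-m$. Theorem \ref{thm-intro} applies in the following cases.
\begin{enumerate}
\item If $\lambda_k=k+1+\delta/m$, then survival has probability one, $\alpha^*=2+\delta/m$, and
\[
p^\m_k=\alpha^*\,\frac{\Gamma(m+\delta+\alpha^*)}{\Gamma(m+\delta)}\,
\frac{\Gamma(k+m+\delta)}{\Gamma(k+m+\delta+\alpha^*+1)}.
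\]
\item If $\lambda_k=1$, then survival has probability one, $\alpha^*=1$, and $p^\m_k=m^k/(m+1)^{k+1}$.
\item Let $g\ge0$ be integrable on $[0,\infty)$, put $G(t)=\int_0^tg(u)\,du$, and suppose that $(1+\delta/m)(\e^{G(\infty)}-1)>1$. For the birth process $(\xi_{G(t)})_{t\ge0}$, with $\xi$ as in case 1,
\[
p^\m_k=\frac{\Gamma(k+m+\delta)}{k!\,\Gamma(m+\delta)}
\int_0^\infty\alpha^*\e^{-\alpha^*u-(m+\delta)G(u)}\big(1-\e^{-G(u)}\big)^k\,du.
\]
\end{enumerate}
\end{Corollary}

Discrete-time models are obtained by observing the CBP at the birth times. Convergence in probability need not persist along random times, and \cite[Theorem 1.5]{GH} therefore has a proof of its own. Here it is a special case of the next statement.

\begin{Corollary}[Discrete time]\label{cor-discrete}
Under Condition \ref{cond}, almost surely on survival, for all $k\ge0$ and $1\le j\le m$, the proportion of vertices of in-degree $k$ in $\CBP^\m_{\tau_{(n,j)}}$ tends to $p^\m_k$ as $n\to\infty$.
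\end{Corollary}

\subsection{Discussion and open problems}

\paragraph{Earlier proofs.}
The members of a vertex are in general not close relatives, so Nerman's theory of random characteristics \cite{Nerman} does not apply directly to $N^\m_k(t)$. The proof in \cite{GH} builds a substitute characteristic from auxiliary birth processes. It conditions on the early history, approximates the later birth times, controls the error by a Lipschitz bound on convolutions, and estimates two conditional moments. None of these steps is needed here. Banerjee, Deka and Olvera-Cravioto \cite{BDO} couple the in-component of a uniform vertex with a stopped CTBP. This gives a local limit, and in particular convergence in probability of the degree distribution, for Markovian birth processes whose rates are bounded below and grow at most linearly.

\paragraph{Related ideas.}
The closest argument that we know is that of Athreya, Ghosh and Sethuraman \cite[Theorem 1.2]{AGS}, for a linear preferential attachment tree with multiple edges. They express the degrees as independent Markov processes evaluated at random ages, replace the ages by deterministic logarithms and bound the errors, obtaining convergence in probability. Revealing entire life histories in birth order, as in Lemma \ref{lem-iid}, is the device behind Nerman's martingale \cite{Nerman}. Limit theorems for sums over general exponentially growing populations go back to Jagers and Nerman \cite{JN}. The strong law in birth order has been used to bound from below the proportion of leaves in explosive trees; see Galganov and Ilienko \cite[Proposition 1]{GI}, who attribute the argument to Holmgren and Janson \cite{HJ}. Our contribution is to apply the strong law to blocks of $m$ individuals, and to observe that the monotonicity bound \eqref{eq-sandwich} then replaces all error estimates.

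\paragraph{Groups of random size.}
The proof also covers group sizes $m_1,m_2,\ldots$ that are i.i.d.\ in $\N$, have finite mean and are independent of the CTBP, as in \cite{BDO}. See Remark \ref{rem-random}.

\paragraph{Rates and neighborhoods.}
Our argument gives no rate of convergence, and it concerns degrees only. We leave open whether it can be extended to an almost sure version of the local limit in \cite{BDO} for general birth processes.

\section{Overview of the proof of Theorem \ref{thm-main}}

\subsection{Growth of the branching process}
Let $M$ be the mean reproduction measure, so that $M([0,t])=\E[\xi_t]$. Integrals against $M$ are over $[0,\infty)$.

\begin{Condition}[Malthusian growth]\label{cond}
The measure $M$ has the following properties:
\begin{enumerate}
\item[(i)] there is $\alpha^*>0$ with $\int\e^{-\alpha^*t}M(dt)=1$ and $\mu:=\int t\e^{-\alpha^*t}M(dt)\in(0,\infty)$;
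\item[(ii)] $\int\e^{-\bar\alpha t}M(dt)<\infty$ for some $\bar\alpha<\alpha^*$;
\item[(iii)] $M$ is not concentrated on a lattice $\{0,h,2h,\ldots\}$, $h>0$.
\end{enumerate}
\end{Condition}

Our only input from branching process theory is the following classical result. It concerns the population size alone, and it is part of the input used in \cite[Section 2.1]{GH}.

\begin{Theorem}[Population size, Nerman \cite{Nerman}]\label{thm-nerman}
Under Condition \ref{cond}, there is a random variable $\Theta\in[0,\infty)$ such that, as $t\to\infty$,
\begin{equation}\label{eq-growth}
\e^{-\alpha^*t}Z(t)\longrightarrow\frac{\Theta}{\mu\alpha^*}\qquad\text{a.s.}
\end{equation}
Moreover, for each $s\ge0$,
\begin{equation}\label{eq-ratio}
Z(t-s)/Z(t)\longrightarrow\e^{-\alpha^*s}\qquad\text{a.s.\ on survival.}
\end{equation}
\end{Theorem}

These are Theorems 5.4 and 6.3 of \cite{Nerman} for the deterministic characteristics $\mathbf 1_{[0,\infty)}$ and $\mathbf 1_{[s,\infty)}$; see also \cite[Sections 2.3 and 2.4]{IM}. On $\{\Theta>0\}$, the limit \eqref{eq-ratio} is immediate from \eqref{eq-growth}. We quote it separately because $\Theta$ vanishes almost surely when the $x\log x$ condition fails \cite[Section 4.1]{IM}, and we do not assume that condition.

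\subsection{Structure of the proof}
We can now state the theorem in full.

\begin{Theorem}[Growth and degrees of CBPs]\label{thm-main}
Assume Condition \ref{cond} and let $m\in\N$. For every $k\ge0$, as $t\to\infty$,
\begin{align}
m\e^{-\alpha^*t}N^\m(t)&\longrightarrow\frac{\Theta}{\mu\alpha^*}&&\text{a.s.},\label{eq-main1}\\
m\e^{-\alpha^*t}N^\m_k(t)&\longrightarrow p^\m_k\frac{\Theta}{\mu\alpha^*}&&\text{a.s.},\label{eq-main2}\\
N^\m_k(t)/N^\m(t)&\longrightarrow p^\m_k&&\text{a.s.\ on survival},\label{eq-main3}
\end{align}
where
\begin{equation}\label{eq-pk}
p^\m_k=\pr\big(S_{T_{\alpha^*}}=k\big)
=\alpha^*\int_0^\infty\e^{-\alpha^*u}\sum_{k_1+\cdots+k_m=k}\ \prod_{j=1}^m\pr(\xi_u=k_j)\,du.
\end{equation}
\end{Theorem}

\begin{Remark}[Comparison with \cite{GH}]\label{rem-compare}
Theorem 2.5 of \cite{GH} asserts \eqref{eq-main1}, and asserts \eqref{eq-main2} and \eqref{eq-main3} in probability. The restriction to survival is implicit there. It cannot be avoided, since the graph stops changing after the last birth.

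That theorem assumes (i), and it takes $\Theta$ from \cite[Theorem 2.3]{GH}, which assumes (ii). It also requires each function $t\mapsto\pr(\xi_t=k)$ to be Lipschitz, and this implies (iii). Indeed, $t\mapsto\pr(\xi_t\ge k)$ is then continuous, so the age at the $k$-th birth has no atom in $(0,\infty)$. Summing over $k$ shows that $M$ has no atom in $(0,\infty)$, while $M((0,\infty))>0$ because $\mu>0$. Hence Theorem \ref{thm-main} contains \cite[Theorems 1.2 and 2.5]{GH}.

We use Condition \ref{cond} only through Theorem \ref{thm-nerman}. In particular, the proof is unchanged if one drops (ii) and assumes directly the growth statement that \cite{GH} relies on, namely \eqref{eq-growth} with $\Theta>0$ on survival.
\end{Remark}

The effect of collapsing is described by one proposition, valid for every birth process.

\begin{Proposition}[From growth to degrees]\label{prop}
Let $\xi$ be any birth process and let $\alpha>0$. Let $\mathcal G_\alpha$ be the event that $Z(t)$ is finite for all $t$, that $Z(t)\to\infty$, and that $Z(t-s)/Z(t)\to\e^{-\alpha s}$ for all rational $s\ge0$. Then, almost surely on $\mathcal G_\alpha$,
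\[
\lim_{t\to\infty}\ \sum_{k\ge0}\bigg|\frac{N^\m_k(t)}{N^\m(t)}-\pr(S_{T_\alpha}=k)\bigg|=0.
\]
\end{Proposition}

We prove it in Section \ref{sec-lln}, using a lemma from Section \ref{sec-order}.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-intro}, given Proposition \ref{prop}]
The limit \eqref{eq-main1} follows from \eqref{eq-basic} and \eqref{eq-growth}. By Theorem \ref{thm-nerman}, the event $\mathcal G_{\alpha^*}$ occurs almost surely on survival, so Proposition \ref{prop} gives \eqref{eq-main3}. On $\{\Theta>0\}$ the process survives, and \eqref{eq-main2} is the product of \eqref{eq-main1} and \eqref{eq-main3}. On $\{\Theta=0\}$ it follows from \eqref{eq-main1} and $0\le N^\m_k(t)\le N^\m(t)$. Conditioning on $T_{\alpha^*}$ gives the integral in \eqref{eq-pk}.
\end{proof}

\section{Preliminaries on the birth order}\label{sec-order}
In this section we check that numbering the individuals by birth keeps their birth processes i.i.d. We use the usual construction of a CTBP. Potential individuals are the words in $\mathcal U=\bigcup_{n\ge0}\N^n$, and they carry independent copies $(\eta^x)_{x\in\mathcal U}$ of $\xi$. Their birth times are
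\[
\sigma_\varnothing=0,\qquad
\sigma_{x\ell}=\sigma_x+\inf\{t\ge0\colon\eta^x_t\ge\ell\}\in[0,\infty]
\qquad(x\in\mathcal U,\ \ell\in\N).
\]
Put $X_1=\varnothing$. Given $X_1,\ldots,X_{i-1}$, call a word a \emph{candidate} if it is not in this list but its parent is. Let $X_i$ be the candidate with the smallest birth time. Ties, including ties at $\infty$, are resolved by a fixed enumeration of $\mathcal U$. The minimum is attained, since only finitely many candidates are born before any finite time.

No child is born before its parent, so this procedure lists the individuals in order of birth, and we set
\[
\tau_i=\sigma_{X_i},\qquad\xi^i=\eta^{X_i}.
\]
If the population is finite, the list continues with words that are never born. They do not affect the graph, and they ensure that $\xi^i$ is defined for all $i$ without conditioning on survival.

\begin{Lemma}[Independence in birth order]\label{lem-iid}
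The processes $\xi^1,\xi^2,\ldots$ are i.i.d.\ copies of $\xi$.
\end{Lemma}

\begin{proof}
Fix distinct words $x_1,\ldots,x_i$ and measurable sets of paths $A_1,\ldots,A_i$. The birth time of a candidate is determined by the birth processes of the words already listed. Hence the event
\[
E=\{X_1=x_1,\ldots,X_i=x_i\}\cap\{\xi^1\in A_1,\ldots,\xi^{i-1}\in A_{i-1}\}
\]
is determined by $\eta^{x_1},\ldots,\eta^{x_{i-1}}$, and is independent of $\eta^{x_i}$. Since $\xi^i=\eta^{x_i}$ on $E$, we get $\pr(E\cap\{\xi^i\in A_i\})=\pr(E)\,\pr(\xi\in A_i)$. Summing over the countably many choices of $x_1,\ldots,x_i$ shows that $\xi^i$ has the law of $\xi$ and is independent of $(\xi^1,\ldots,\xi^{i-1})$.
\end{proof}

The same proof applies to any rule for ties that inspects only the words already listed and their birth processes.

\section{Law of large numbers: proof of Proposition \ref{prop}}\label{sec-lln}
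We drop the superscript $(m)$, and write $T=T_\alpha$ and $p_k=\pr(S_T=k)$. By Lemma \ref{lem-iid}, the processes
\[
S^n_u=\xi^{(n,1)}_u+\cdots+\xi^{(n,m)}_u,\qquad n\in\N,
\]
are i.i.d.\ copies of $S$. By the strong law of large numbers, almost surely, for all $k\ge0$ and all rational $0\le a<b$,
\begin{equation}\label{eq-slln}
\lim_{r\to\infty}\frac1r\,\#\{n\le r\colon S^n_a=S^n_b=k\}=\pr(S_a=S_b=k).
\end{equation}
Fix an outcome in $\mathcal G_\alpha$ for which all these limits hold. From now on we argue with this single outcome, so the dependence between the birth times and the processes $S^n$ plays no role. Since $N(t)=\lceil Z(t)/m\rceil$,
\begin{equation}\label{eq-Nratio}
N(t)\to\infty,\qquad N(t-s)/N(t)\to\e^{-\alpha s}\quad\text{for all rational }s\ge0.
\end{equation}

\paragraph{One window of ages.}
Let $0\le a<b$ be rational, and suppose that $N(t-b)<n<N(t-a)$. Then
\[
t-b<\tau_{(n,1)}\le\tau_{(n,m)}\le\tau_{(n+1,1)}\le t-a,
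\]
so at time $t$ all members of vertex $n$ have ages in $[a,b)$. Birth processes are non-decreasing, and therefore
\begin{equation}\label{eq-sandwich}
S^n_a\le\Din_n(t)\le S^n_b.
\end{equation}
In particular, $\Din_n(t)=k$ whenever $S^n_a=S^n_b=k$. Count such $n$ by applying \eqref{eq-slln} with $r=N(t-a)-1$ and with $r=N(t-b)$, and subtracting. By \eqref{eq-Nratio},
\begin{equation}\label{eq-window}
\liminf_{t\to\infty}\frac{\#\{n\colon N(t-b)<n<N(t-a),\ \Din_n(t)=k\}}{N(t)}
\ge(\e^{-\alpha a}-\e^{-\alpha b})\,\pr(S_a=S_b=k).
\end{equation}
The right-hand side equals $\pr(a\le T<b,\ S_a=S_b=k)$.

\paragraph{Summing over windows.}
Fix $\ell\in\N$. The windows $[a,b)=[i/\ell,(i+1)/\ell)$, $i\ge0$, give disjoint ranges of $n$ in \eqref{eq-window}. Sum over $i\le I$ and then let $I\to\infty$. With $U_\ell=\lfloor\ell T\rfloor/\ell$, this yields
\[
\liminf_{t\to\infty}\frac{N_k(t)}{N(t)}\ge\pr\big(S_{U_\ell}=S_{U_\ell+1/\ell}=k\big).
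\]
The process $S$ has finitely many jumps in each bounded interval, and $T$ is independent of $S$ and has a density. So $S$ is almost surely constant in a neighborhood of $T$. By bounded convergence, the right-hand side tends to $p_k$ as $\ell\to\infty$. Hence
\begin{equation}\label{eq-lower}
\liminf_{t\to\infty}N_k(t)/N(t)\ge p_k\qquad\text{for every }k\ge0.
\end{equation}

\paragraph{Conclusion.}
We finish with Scheff\'e's argument. Both $(N_k(t)/N(t))_{k\ge0}$ and $(p_k)_{k\ge0}$ sum to one, so
\[
\sum_{k\ge0}\Big|\frac{N_k(t)}{N(t)}-p_k\Big|=2\sum_{k\ge0}\Big(p_k-\frac{N_k(t)}{N(t)}\Big)^+.
\]
The $k$-th term of the last sum is at most $p_k$, and it tends to zero by \eqref{eq-lower}. Dominated convergence proves the proposition.\qed

\begin{Remark}[Random out-degrees]\label{rem-random}
Suppose that vertex $n$ consists of $m_n$ consecutive individuals, where the $m_n\in\N$ are i.i.d.\ with finite mean and independent of the CTBP. By Lemma \ref{lem-iid}, the group sums $S^n$ are again i.i.d., now distributed as the sum $S$ of $m_1$ independent copies of $\xi$. The strong law for $(m_n)$ gives $N(t)/Z(t)\to1/\E[m_1]$ almost surely on $\mathcal G_\alpha$, so \eqref{eq-Nratio} still holds. The rest of the proof is unchanged. Thus Theorem \ref{thm-intro} holds with this $S$, and so do \eqref{eq-main1} and \eqref{eq-main2} with the factor $m$ replaced by $\E[m_1]$.
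\end{Remark}

\section{Proofs of Corollaries \ref{cor-models} and \ref{cor-discrete}}

\subsection{Affine rates and aging}
The computations are standard; compare \cite[Section 5]{GH}. Let $\lambda_k=\beta k+\gamma$ with $\beta\ge0$ and $\gamma>0$. Every individual has infinitely many children, so the process survives. Also $M(dt)=\gamma\e^{\beta t}\,dt$, so Condition \ref{cond} holds with $\alpha^*=\beta+\gamma$ and any $\bar\alpha\in(\beta,\alpha^*)$. The sum $S$ is a pure birth process with rates $r_k=\beta k+m\gamma$. By the memoryless property of $T_{\alpha^*}$,
\[
p^\m_k=\frac{\alpha^*}{\alpha^*+r_k}\prod_{i=0}^{k-1}\frac{r_i}{\alpha^*+r_i}.
\]
The choices $(\beta,\gamma)=(1,1+\delta/m)$ and $(\beta,\gamma)=(0,1)$ give cases 1 and 2 of Corollary \ref{cor-models}.

In case 3, $M([0,t])=(1+\delta/m)(\e^{G(t)}-1)$. So $M$ is absolutely continuous with finite total mass greater than one, and Condition \ref{cond} follows. At time $v$, the pure birth process with rates $k+m+\delta$ is negative binomial with parameters $m+\delta$ and $\e^{-v}$. Taking $v=G(u)$ gives the law of $S_u$, and inserting it in \eqref{eq-pk} gives the stated formula.\qed

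\subsection{Discrete time}
On survival all $\tau_i$ are finite, and $\tau_i\to\infty$ almost surely because $Z(t)$ is finite for all $t$. The almost sure limit \eqref{eq-main3} therefore holds along $t=\tau_{(n,j)}$, which is Corollary \ref{cor-discrete}.\qed

\begin{thebibliography}{9}
\footnotesize

\bibitem{AGS} K.~B. Athreya, A.~P. Ghosh and S. Sethuraman. Growth of preferential attachment random graphs via continuous-time branching processes. \emph{Proc. Indian Acad. Sci. Math. Sci.} 118 (2008), 473--494. arXiv:math/0701649.

\bibitem{BDO} S. Banerjee, P. Deka and M. Olvera-Cravioto. Local weak limits for collapsed branching processes with random out-degrees. arXiv:2302.00562.

\bibitem{BRST} B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady. The degree sequence of a scale-free random graph process. \emph{Random Structures Algorithms} 18 (2001), 279--290.

\bibitem{GI} O. Galganov and A. Ilienko. Evergreen leaves and universal lifetime laws in preferential-attachment trees. arXiv:2611.23430.

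\bibitem{GH} A. Garavaglia and R. van der Hofstad. From trees to graphs: collapsing continuous-time branching processes. \emph{J. Appl. Probab.} 55 (2018), 900--919. Numbering refers to arXiv:1711.03358.

\bibitem{HJ} C. Holmgren and S. Janson. Fringe trees, Crump--Mode--Jagers branching processes and $m$-ary search trees. \emph{Probab. Surv.} 14 (2017), 53--154.

\bibitem{IM} A. Iksanov and M. Meiners. Rate of convergence in the law of large numbers for supercritical general multi-type branching processes. \emph{Stochastic Process. Appl.} 125 (2015), 708--738. arXiv:1401.1368.

\bibitem{JN} P. Jagers and O. Nerman. Limit theorems for sums determined by branching and other exponentially growing processes. \emph{Stochastic Process. Appl.} 17 (1984), 47--71.

\bibitem{Nerman} O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.

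\end{thebibliography}
\end{document}
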